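\documentclass[aps,onecolumn,amsmath,amssymb,notitlepage]{revtex4-2}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\moy}[1]{\left\langle #1 \right\rangle}
\newcommand{\Pb}{\bar P}
\newcommand{\R}{\mathcal{R}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\Sa}{\mathcal{S}}
\DeclareMathOperator{\Prob}{Prob}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}

\title{Large deviations of a tracer in a single file of interacting Brownian particles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the probability of the large displacements of a tracer in an equilibrium single file of Brownian particles with pairwise interaction. For a general potential, only the first four cumulants of the displacement $X_t$ were known. We prove from the Langevin equations that $\ln\Prob(X_t\ge x)=-\beta\Pb x-x^2/(4D_0t)$, with $\Pb$ the pressure and $D_0$ the bare diffusion coefficient, up to an error of order $\sqrt t+x/\sqrt t$ which is uniform in $x$ and in the system size. This holds for the Calogero, dipole and Weeks--Chandler--Andersen potentials, and for any hard core with a rapidly decaying tail. We also obtain the probability of a whole trajectory, and a transition in the cumulant generating function at $\lambda=\beta\Pb$. Within the macroscopic fluctuation theory, we then show that the large deviation function of $\xi=X_t/\sqrt t$ approaches $\beta\Pb\xi$ with no additive constant, which makes it non-convex whatever the interaction. The far tails of the integrated current are also characterised.
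\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

When diffusing particles are confined to a line and cannot exchange their positions, a tagged particle (a tracer) spreads only as $t^{1/4}$~\cite{Harris}, as observed with colloids in narrow channels~\cite{Wei}. The distribution of its displacement $X_t$ is Gaussian only near its centre, and finding the rest of it is a central problem of single-file transport.

In this article, we study this problem for particles which obey
\begin{equation}
\label{eq:Langevin}
\frac{\dd x_i}{\dd t}=-\mu_0\sum_{j\ne i}V_0'(x_i-x_j)+\sqrt{2D_0}\,\eta_i\:,
\end{equation}
with $V_0$ an even pair potential, $\eta_i$ independent unit white noises, and $D_0=\mu_0k_{\rm B}T=\mu_0/\beta$. The order of the particles is preserved. The system starts from equilibrium at density $\bar\rho$ and pressure $\Pb=P(\bar\rho)$.

The results available for a general $V_0$ rely on the macroscopic fluctuation theory (MFT)~\cite{Bertini}. Grabsch, Venturelli and B\'enichou~\cite{GVBletter,GVB} identified the transport coefficients of~\eqref{eq:Langevin} as $D(\rho)=\mu_0P'(\rho)$ and $\sigma(\rho)=2D_0\rho$. Using Refs.~\cite{KMS,GB4}, they deduced the variance and the fourth cumulant of $X_t$, as well as its first correlations with the bath. This approach has since been extended to channels of finite width~\cite{Channel} and to the mean response of a driven tracer~\cite{Driven}. Cumulants of low order, however, say nothing about the tails.

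These tails have been reached through exact solutions, for point particles~\cite{KMS,Hegde,SadhuDerrida}, for the exclusion process~\cite{IMS} (see also~\cite{SV}), and recently for hard rods~\cite{Saha,Jangid}. For hard rods, which are the closest to the present work, the large deviation function was found to grow linearly, and the scaled cumulant generating function to exist only on a bounded interval. All these solutions rest on integrability or on a mapping to independent particles. Other potentials have been treated, for the current, at first order in a weak interaction~\cite{Touzo}. To our knowledge, the tails of $X_t$ have not been obtained for any of the Calogero, dipole or Weeks--Chandler--Andersen (WCA) gases considered in Ref.~\cite{GVB}.

Here, we obtain them for a general potential, at any density and temperature. Our main result is
\begin{equation}
\label{eq:Main}
\ln\Prob(X_t\ge x)=-\beta\Pb\,x-\frac{x^2}{4D_0t}+O\!\left(\sqrt t+\frac{x}{\sqrt t}\right),
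\end{equation}
uniformly in $x\ge0$. At long times, it gives the leading behaviour for all $x\gg\sqrt t$, including the ballistic regime $x\sim t$ which lies outside the scope of the MFT. It follows from a more general formula for the probability of a trajectory. Both are proved from~\eqref{eq:Langevin}, with no hydrodynamic assumption. We then use the MFT to find the term of order $\sqrt t$ in~\eqref{eq:Main} at large $x/\sqrt t$, and the tails of the current.

The plan of the article is the following. Section~\ref{sec:Tools} specifies the model and the two tools that we need. The microscopic results are proved in Section~\ref{sec:Traj}. The results derived within the MFT are given in Section~\ref{sec:MFT} for the tracer, and in Section~\ref{sec:Current} for the current. We set $k_{\rm B}T=\mu_0=1$ from now on.

\section{Equilibrium and time reversal}
\label{sec:Tools}

\subsection{The model}

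We consider particles $x_{-N}\le\dots\le x_N$, with gaps $r_k=x_{k+1}-x_k$, which reflect on each other at a distance $\ell\ge0$. On $(\ell,\infty)$, the potential is bounded from below, monotonic near $\ell$, and has a locally Lipschitz derivative. It vanishes at infinity, with
\begin{equation}
\label{eq:Decay}
|V_0'(r)|\le C/r^3\qquad\text{for }r\ge r_\star\equiv\ell+1\:.
\end{equation}
We further assume one of the following two conditions.
\begin{enumerate}
\item[(R)] The potential is repulsive, i.e.\ non-increasing. This covers the Riesz potentials $g/r^s$ with $s\ge2$, in particular the Calogero and dipole gases, and the WCA potential.
\item[(H)] There is a hard core, $\ell>0$. The potential may then have attractive parts.
\end{enumerate}
The pressure is imposed by forces $\pm\Pb$ on the two end particles. The dynamics thus reads
\begin{equation}
\label{eq:SDE}
\dd x_k=-\partial_kE\,\dd\tau+\sqrt2\,\dd B_k\:,\qquad E=U+\Pb\sum_kr_k\:,\qquad U=\sum_{i<j}V_0(x_j-x_i)\:,
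\end{equation}
plus the reflections, with $\partial_k=\partial/\partial x_k$ and $B_k$ independent Brownian motions. The gaps start from their equilibrium distribution $\e^{-E}/Z$, and $X_\tau=x_0(\tau)-x_0(0)$.

The letter $C$ denotes constants which may change from line to line, and which depend only on $V_0$ and $\Pb$. Since they do not depend on $N$, the bounds below carry over to the infinite system, $N\to\infty$ at fixed $t$.

\subsection{Equilibrium estimates}
\label{sec:Static}

We will need states in which each gap has its own pressure $0<P_k\le\Pb$. They have the weight $\exp(-U-\sum_kP_kr_k)$, with partition function $Z[P_k]$. The following properties are proved in Appendix~\ref{app:Static}.
\begin{enumerate}
\item[(E1)] For a given gap $k$, let $f_i=\sum_j|x_j-x_i|^{-3}$, where $j$ runs over the particles separated from $i$ by this gap. Conditionally on a value $r_k\ge r_\star$, we have $\moy{\sum_if_i}\le C/r_k$ and $\moy{\sum_if_i^2}\le C/r_k^3$.
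\item[(E2)] The mean gap satisfies $\moy{r_k}\le C/P_k$.
\item[(E3)] The partition function satisfies $\ln(Z[P_k]/Z)\le C\sum_k\ln(\Pb/P_k)$.
\item[(E4)] Increasing one gap by $a\ge0$, up to a value at least $r_\star$, increases $U$ by at most $C\ln(2+a)$.
\end{enumerate}
The first two remain true when up to two other gaps are held fixed.

\subsection{Forward and backward noises}

The second tool is the decomposition of Lyons and Zheng~\cite{LZ}, which we recall. The gaps form a reversible process, and the centre of mass is an independent Brownian motion. The reversed trajectory $x(t-\tau)$ therefore also obeys~\eqref{eq:SDE}, with other Brownian motions $\hat B_k$. The $B_k$ are independent of the initial gaps $r(0)$, and the $\hat B_k$ of the final gaps $r(t)$. Forces and reflections cancel in the difference of the two equations, which leaves
\begin{equation}
\label{eq:LZ}
x_k(\tau)-x_k(0)=\frac1{\sqrt2}\left[B_k(\tau)+\hat B_k(t-\tau)-\hat B_k(t)\right].
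\end{equation}
Kolmogorov's maximal inequality, applied to each of the two Brownian motions, gives
\begin{equation}
\label{eq:Max}
\Prob\Big(\max_{\tau\le t}|X_\tau|>4\sqrt t\Big)\le\frac14\:.
\end{equation}
Next, let $b_k(\tau)$ be deterministic and piecewise constant, and let $g\ge0$ be a function of the gaps. We insert~\eqref{eq:LZ}, and separate the forward factor from the backward one with the Cauchy--Schwarz inequality. This yields
\begin{equation}
\label{eq:CS}
\moy{g(r(0))\,g(r(t))\,\e^{\sum_k\int_0^tb_k\dd x_k}}\le\moy{g^2}\,\e^{\sum_k\int_0^tb_k^2\dd\tau}\:.
\end{equation}
These inequalities use only reversibility and translation invariance, so they also hold for the auxiliary energy introduced below.

\section{Probability of a trajectory of the tracer}
\label{sec:Traj}

Let $z(\tau)$ be a continuous piecewise linear function on $[0,t]$, with $z(0)=0$. We define its range and its free Brownian action,
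\begin{equation}
\R=\max z-\min z\:,\qquad\K=\frac14\int_0^t\dot z^2\,\dd\tau\:.
\end{equation}
We also denote by $\nu$ the sum of $\max|\dot z|$ and of the absolute values of the jumps of $\dot z$, so that $\R\le\nu t$. Let $\mathcal T_z$ be the event that $|X_\tau-z(\tau)|\le4\sqrt t$ for all $\tau\le t$. We prove in this Section that there exist $C$ and $t_0$ such that
\begin{equation}
\label{eq:Path}
\boxed{\;\big|\ln\Prob(\mathcal T_z)+\Pb\,\R+\K\big|\le C(1+\nu)\sqrt t\;}
\end{equation}
for all $t\ge t_0$, all $N\ge2\sqrt t$ and all $z$. Throughout the proof, $K=\lceil\sqrt t\,\rceil$.

\subsection{Upper bound}

We enclose the tracer between the centres of mass $x_\pm=\frac1K\sum_{k=1}^Kx_{\pm k}$ of its neighbours. A similar average over neighbours appears in the proof that the self-diffusion coefficient vanishes in a single file~\cite{Osada}. The distance between these two points is
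\begin{equation}
G=x_+-x_-=\sum_{k=0}^{K-1}\Big(1-\frac kK\Big)(r_k+r_{-1-k})\:.
\end{equation}
For any two times $\tau_\pm\in[0,t]$, the ordering of the particles gives
\begin{equation}
\label{eq:Order}
X_{\tau_+}-X_{\tau_-}\le x_+(\tau_+)-x_-(\tau_-)
=\frac{G(0)+G(t)}2+\frac12\int_0^t\sign(\tau_+-\tau)\,\dd x_+-\frac12\int_0^t\sign(\tau_--\tau)\,\dd x_-\:.
\end{equation}
The last two integrals do not involve $x_0$, so that a further bias can be put on the tracer itself.

We multiply~\eqref{eq:Order} by $P_\star=\Pb K/(K+1)$, add $\int b\,\dd X$, and apply~\eqref{eq:CS} with $g=\e^{P_\star G/2}$. Each of the $2K$ neighbours has $|b_k|=P_\star/(2K)$. Moreover $\moy{g^2}=Z[P_k]/Z$, where
\begin{equation}
P_k=P_{-1-k}=\Pb\,\frac{k+1}{K+1}\qquad\text{for }0\le k<K\:,
\end{equation}
and $P_k=\Pb$ for the other gaps. Since $(K+1)^K/K!\le\e^{K+1}$, (E3) gives $\ln\moy{g^2}\le CK$. We thus obtain
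\begin{equation}
\label{eq:Laplace}
\ln\moy{\e^{P_\star(X_{\tau_+}-X_{\tau_-})+\int_0^tb\,\dd X}}\le\int_0^tb^2\dd\tau+\frac{\Pb^2t}{2K}+CK\le\int_0^tb^2\dd\tau+C\sqrt t\:.
\end{equation}

We now choose $b=\dot z/2$, and take for $\tau_+$ and $\tau_-$ times at which $z$ is maximal and minimal. On $\mathcal T_z$ we have $X_{\tau_+}-X_{\tau_-}\ge\R-8\sqrt t$, and a summation by parts gives $\int b\,\dd X\ge2\K-2\nu\sqrt t$. Since $\int b^2\dd\tau=\K$ and $(\Pb-P_\star)\R\le\Pb\nu\sqrt t$, Markov's inequality applied to~\eqref{eq:Laplace} gives
\begin{equation}
\ln\Prob(\mathcal T_z)\le-\Pb\R-\K+C(1+\nu)\sqrt t\:.
\end{equation}

\subsection{Lower bound}

For the opposite bound, we construct a process in which the tracer follows $z$ inside a void, and compare it with the true one. The two sides of the void must be held in place, at a cost of order $\sqrt t$ only.

\subsubsection{An auxiliary equilibrium}

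Let $y(\tau)$ be the stationary process~\eqref{eq:SDE} with the energy
\begin{equation}
\tilde E=U+\sum_kP_kr_k-2\ln[\chi(r_{-1})\chi(r_0)]\:,\qquad P_k=P_{-1-k}=\Pb\min(1,k/K)^{2/3}\quad(k\ge0)\:,
\end{equation}
where $r_k$ now denotes the gaps of $y$. Here $\chi(r)=\sin(\pi r/K-\pi)$ on $(K,2K)$, and $\chi=0$ elsewhere. Since $\chi^2$ vanishes quadratically, the two central gaps never leave $(K,2K)$. We take $t_0$ large enough that $K\ge r_\star$. We need four estimates on the distribution $\e^{-\tilde E}/\tilde Z$.

First, by (E2) and Markov's inequality, at least half of $Z$ comes from configurations in which $r_{-1}$ and $r_0$ are below a constant. Adding $5K/4$ to both gaps sends them, for $t_0$ large enough, to a region where $\chi^2\ge1/2$. Using (E4) and $P_k\le\Pb$, we get
\begin{equation}
\label{eq:Est1}
\ln(Z/\tilde Z)\le C\ln K\:.
\end{equation}
Second, (E2) at fixed central gaps gives
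\begin{equation}
\label{eq:Est2}
\moy{\sum_k(\Pb-P_k)r_k}\le4\Pb K+C\sum_{k=1}^K(K/k)^{2/3}\le CK\:.
\end{equation}
Third, $k^{2/3}-(k-1)^{2/3}\le k^{-1/3}$ implies
\begin{equation}
\label{eq:Est3}
\sum_k(P_k-P_{k-1})^2\le C/K\:.
\end{equation}
The exponent $2/3$ was chosen to make~\eqref{eq:Est2} and~\eqref{eq:Est3} hold together.

Finally, write the joint density of the central gaps as $\chi(r_{-1})^2\chi(r_0)^2\e^{W}$. The derivatives of $W$ are the conditional means of $-\partial U/\partial r_{-1}$ and $-\partial U/\partial r_0$, which are bounded by $C/K$ according to~\eqref{eq:Decay} and (E1). Hence $W$ varies by at most $C$ over the square $(K,2K)^2$, and for each central gap
\begin{equation}
\label{eq:Est4}
\moy{(\chi'/\chi)^2}\le C\,\frac{\int\chi'^2\,\dd r}{\int\chi^2\,\dd r}\le\frac C{K^2}\:.
\end{equation}

\subsubsection{Change of measure}

We define $x=y+a(\tau)$, with the deterministic shifts
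\begin{equation}
a_k=\min z\quad(k<0)\:,\qquad a_0=z(\tau)\:,\qquad a_k=\max z\quad(k>0)\:.
\end{equation}
This widens the two central gaps, by a total of $\R$, and leaves the others unchanged. Let $\mathbb Q$ be the law of this process, and $\mathbb P$ the true law. Under $\mathbb Q$ we have $X_\tau-z(\tau)=y_0(\tau)-y_0(0)$, so that~\eqref{eq:Max} gives $\mathbb Q(\mathcal T_z)\ge3/4$.

The process $x$ obeys~\eqref{eq:SDE} with an additional drift $u_k=\dot z\,\delta_{k,0}+\tilde u_k$, where
\begin{equation}
\tilde u_k=\big[\partial_kU(y+a)-\partial_kU(y)\big]+(P_k-P_{k-1})+2\,\partial_k\ln[\chi(r_{-1})\chi(r_0)]\:.
\end{equation}
Only the pairs separated by a central gap contribute to the first bracket. The shift increases their distance, so each contributes at most $C|y_j-y_i|^{-3}$. By (E1), the squares of these brackets have a sum of mean at most $C/K^3$. Together with (\ref{eq:Est3},\ref{eq:Est4}) and $P_0=P_{-1}=0$, this gives, at all times,
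\begin{equation}
\label{eq:Drift}
\sum_k\moy{\tilde u_k^2}\le C/K\:,\qquad\moy{\tilde u_0^2}\le C/K^2\:.
\end{equation}
Girsanov's formula reads
\begin{equation}
\ln\frac{\dd\mathbb Q}{\dd\mathbb P}=\ln\frac Z{\tilde Z}+\big[E(y+a)-\tilde E(y)\big]_{\tau=0}+\frac1{\sqrt2}\sum_k\int_0^tu_k\dd B_k+\frac14\sum_k\int_0^tu_k^2\dd\tau\:,
\end{equation}
where the $B_k$ are Brownian motions under $\mathbb Q$. Using~\eqref{eq:Est1}, (E4) and $\chi\le1$, the right-hand side is at most $\Pb\R+\K+\mathcal E$, with
\begin{align}
\mathcal E={}&C\ln K+C\ln(2+\R)+\sum_k(\Pb-P_k)r_k(0)+\frac\nu2\int_0^t|\tilde u_0|\dd\tau\nonumber\\
&+\frac14\sum_k\int_0^t\tilde u_k^2\dd\tau+\Big|\sum_k\int_0^tu_k\dd B_k\Big|\:.
\end{align}
This quantity is non-negative. By (\ref{eq:Est2},\ref{eq:Drift}) and the It\^o isometry, the means under $\mathbb Q$ of its last four terms are bounded by $CK$, $C\nu t/K$, $Ct/K$ and $\nu\sqrt t+C\sqrt{t/K}$. Therefore $\moy{\mathcal E}\le C(1+\nu)\sqrt t$.

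The event $\mathcal E\le4\moy{\mathcal E}$ has probability at least $3/4$ under $\mathbb Q$, so its intersection with $\mathcal T_z$ has probability at least $1/2$. We conclude that
\begin{equation}
\Prob(\mathcal T_z)\ge\frac12\,\e^{-\Pb\R-\K-C(1+\nu)\sqrt t}\:,
\end{equation}
which completes the proof of~\eqref{eq:Path}.

\subsection{Tails and cumulant generating function}

The upper bound in~\eqref{eq:Main} follows from~\eqref{eq:Laplace} with $\tau_-=0$, $\tau_+=t$ and $b=x/(2t)$. The lower bound is~\eqref{eq:Path} for the straight line $z(\tau)=(x+4\sqrt t)\tau/t$.

We also obtain, uniformly in $\lambda$,
\begin{equation}
\label{eq:CGF}
\ln\moy{\e^{\lambda X_t}}=
\begin{cases}
O(\sqrt t)&\text{for }|\lambda|\le\Pb\:,\\[2pt]
t\,(|\lambda|-\Pb)^2+O(|\lambda|\sqrt t)&\text{for }|\lambda|>\Pb\:.
\end{cases}
\end{equation}
By symmetry it suffices to consider $\lambda\ge0$. For $\lambda\ge\Pb$, the upper bound is~\eqref{eq:Laplace} with $b=\lambda-P_\star$, and the lower bound is~\eqref{eq:Main} at $x=2t(\lambda-\Pb)$. For $0\le\lambda\le\Pb$, the left-hand side is convex and even in $\lambda$, so it lies between $0$ and its value at $\Pb$.

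These results call for several remarks.

(i) The interaction enters only through the pressure, whereas the variance involves $P'(\bar\rho)$ and the fourth cumulant involves $P'''(\bar\rho)$~\cite{GVB}. Every equation of state computed in Ref.~\cite{GVB} for a potential of our class thus gives an explicit tail. For the Calogero gas $V_0=g/r^2$ at low temperature, for instance, $\Pb\simeq\pi^2g\bar\rho^3/3$.

(ii) The tail is exponential for $\sqrt t\ll x\ll t$, and becomes that of a free particle for $x\gg t$. In between, $X_t/t$ has large deviations at speed $t$, with the rate $\Pb|v|+v^2/4$. The second term is the cost of moving one particle, and is invisible in a hydrodynamic description.

(iii) The factor $\e^{-\Pb\R}$ is the survival probability of the trajectory among immobile Poisson traps of density $\Pb$. In particular, a tracer which goes to $x$ and comes back pays for the void only once.

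(iv) The scaling $\ln\moy{\e^{\lambda X_t}}\sim\sqrt t$, which underlies the cumulants of Ref.~\cite{GVB}, breaks down exactly beyond $|\lambda|=\Pb$. For hard rods, $\Pb=\bar\rho/(1-\bar\rho\ell)$ is the edge of the interval found in Ref.~\cite{Jangid}.

\section{Large deviation function of the tracer}
\label{sec:MFT}

For $x=\xi\sqrt t$, the error in~\eqref{eq:Main} is of the same order in $t$ as the leading term. To go further, we now take the MFT as our starting point, as in Ref.~\cite{GVB}. The results of this Section and of the next are thus statements on the variational problem of the MFT.

They require only that $P(\rho)$ be smooth on an interval $[0,\rho_{\max})$, with $P(0)=0$, $P'>0$, and $P\to\infty$ at $\rho_{\max}\le\infty$. This includes, for instance, the sticky hard rods. The specific volume $v(p)=1/\rho$ at pressure $p$ then satisfies $v(p)\le C/p$ for $p\le\Pb$.

\subsection{The action in terms of labels}

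The MFT gives $\Prob(X_t\simeq\xi\sqrt t)\asymp\e^{-\sqrt t\,\phi(\xi)}$, where $\phi$ is the infimum of~\cite{KMS,GVB}
\begin{equation}
\label{eq:Action}
\Sa=F(0)+\int_0^1\dd\tau\int\dd x\,\frac{[j+\partial_xP(\rho)]^2}{4\rho}\:,\qquad
F=\int\omega(\rho)\,\dd x\:,\qquad\omega(\rho)=\int_{\bar\rho}^\rho(\rho-r)\frac{P'(r)}r\dd r\:.
\end{equation}
The infimum runs over the continuous, piecewise smooth histories which conserve mass, tend to $\bar\rho$ at infinity, and carry the tracer from $0$ to $\xi$. Empty intervals are allowed, and contribute through $\omega(0)=\Pb$. We show below that, for large $\xi$,
\begin{equation}
\label{eq:Asymptote}
\boxed{\;-\frac C{\ln\xi}\le\phi(\xi)-\Pb\,\xi\le\frac{C\ln\xi}\xi\:.\;}
\end{equation}

As in the duality of Ref.~\cite{Duality}, we label the fluid by the signed mass $k$ between it and the tracer. Let $h(k,\tau)$ be the position of the label $k$, $w(k,\tau)$ the local pressure, and $w'=\partial_kw$. The integral in~\eqref{eq:Action} is then $\frac14\iint(\dot h+w')^2\dd k\,\dd\tau$.

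Let $F_L$ and $F_R$ be the contributions to $F$ from the left and from the right of a given label $k$. The conservation of mass and the identity $\omega-\rho\,\dd\omega/\dd\rho=\Pb-P(\rho)$ give
\begin{equation}
\label{eq:Balance}
\dot F_L=\int_{-\infty}^k\dot h\,w'+(\Pb-w)\dot h\Big|_k\:,\qquad
\dot F_R=\int_k^\infty\dot h\,w'-(\Pb-w)\dot h\Big|_k\:.
\end{equation}
Their sum leads to the usual time-symmetric form of the action~\cite{Bertini},
\begin{equation}
\label{eq:Sym}
\Sa=\frac{F(0)+F(1)}2+\A\:,\qquad\A=\frac14\int_0^1\dd\tau\int\dd k\,(\dot h^2+w'^2)\:.
\end{equation}
We will also use that the convex function $\omega\ge0$ lies above its tangents,
\begin{equation}
\label{eq:Tangent}
\omega(\rho)\ge\Pb-p-m(p)\rho\:,\qquad m(p)=\int_p^{\Pb}v(p')\dd p'\le C\ln\frac{\Pb}p\qquad(0<p\le\Pb)\:.
\end{equation}

\subsection{Lower bound}

It suffices to consider histories with $\Sa\le\Pb\xi$. We first show that they contain an almost empty region at all times, and then cut the system in this region.

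For $\eta>0$, define $G_\eta(\tau)=\frac1\eta\int_0^\eta[h(k,\tau)-h(-k,\tau)]\dd k$. For $k>0$, we have $h(k,1)\ge\xi$ and $h(-k,0)\le0$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\label{eq:Geta}
G_\eta(\tau)\ge\xi-\frac1\eta\int_0^1\dd\tau'\int_{-\eta}^\eta|\dot h|\,\dd k\ge\xi-\sqrt{8\A/\eta}\:.
\end{equation}
We apply~\eqref{eq:Tangent} with $p=\Pb|k|$ to the labels $|k|<1$. Since $m$ is integrable, this yields $F\ge\Pb G_1-C$. Hence $\Sa\ge\Pb\xi-C-\Pb\sqrt{8\A}+\A$, and $\A$ is bounded by a constant $\A_0$ independent of $\xi$.

Let $\eta_1=32\A_0/\xi^2$. By~\eqref{eq:Geta}, the labels $|k|\le\eta_1$ span a length at least $\xi/2$. At each time $\tau$, one of them, $k_\tau$, therefore has a pressure
\begin{equation}
w(k_\tau,\tau)\le p_\star\equiv P(4\eta_1/\xi)\:,
\end{equation}
where $p_\star$ is of order $\xi^{-3}$ and $m(p_\star)\le C\ln\xi$.

We now cut at the label $-\eta$. In~\eqref{eq:Sym}, we use $\dot h^2+w'^2\ge-2\dot hw'$ on its left and $\dot h^2+w'^2\ge2\dot hw'$ on its right. These are equalities if the left part relaxes freely and the right part follows a time-reversed relaxation. With~\eqref{eq:Balance}, we obtain
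\begin{equation}
\label{eq:Cut}
\Sa\ge F_L(0)+F_R(1)+\int_0^1(\Pb-w)\dot h\Big|_{-\eta}\dd\tau\:.
\end{equation}
At the final time, the interval between $h(-\eta,1)$ and $\xi$ contains a mass $\eta$. Equation~\eqref{eq:Tangent} thus gives $F_R(1)\ge(\Pb-p_\star)[\xi-h(-\eta,1)]-m(p_\star)\eta$. Since $F_L\ge0$ and $h(-\eta,1)\le\int_0^1\dot h|_{-\eta}\dd\tau$, we deduce
\begin{equation}
\label{eq:Cut2}
\Sa\ge(\Pb-p_\star)\xi-m(p_\star)\eta+\int_0^1(p_\star-w)\dot h\Big|_{-\eta}\dd\tau\:.
\end{equation}

The last term is controlled by averaging over the position of the cut. We use the probability measure $\dd\eta/(\mathcal L\eta)$ on $[\eta_1,\eta_2]$, with $\eta_2=1/\ln\xi$ and $\mathcal L=\ln(\eta_2/\eta_1)\simeq2\ln\xi$. We write
\begin{equation}
\label{eq:Split}
|p_\star-w(-\eta,\tau)|\le p_\star+|w(-\eta,\tau)-w(k_\tau,\tau)|\:.
\end{equation}
By the Cauchy--Schwarz inequality, the first term contributes at most $p_\star\sqrt{4\A_0/\eta_1}/\mathcal L=O(\xi^{-2})$.

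For the second term, we use Hardy's inequality $\int_0^\infty(f/u)^2\dd u\le4\int_0^\infty f'^2\dd u$, valid when $f(0)=0$. The distance $u=k_\tau+\eta$ is at most $2\eta$, so that
\begin{equation}
\int_{\eta_1}^\infty\frac{[w(-\eta,\tau)-w(k_\tau,\tau)]^2}{\eta^2}\dd\eta\le16\int w'^2\dd k\:.
\end{equation}
The second term of~\eqref{eq:Split} thus contributes at most $\frac4{\mathcal L}\int_0^1\|w'\|\,\|\dot h\|\,\dd\tau\le8\A_0/\mathcal L$, with $\|\cdot\|$ the $L^2$ norm in $k$.

Finally, the average of $m(p_\star)\eta$ is at most $C\eta_2$, and $p_\star\xi=O(\xi^{-2})$. All the corrections in~\eqref{eq:Cut2} are $O(1/\ln\xi)$, which proves the lower bound in~\eqref{eq:Asymptote}.

\subsection{Upper bound}
\label{sec:Trial}

We construct a history which nearly saturates~\eqref{eq:Cut}. To join a region at pressure $p$ to a void, we use a \textit{ramp} of mass $\eta$, in which $w=p\,(k/\eta)^{2/3}$ at a mass $k$ from the tip. It satisfies
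\begin{equation}
\label{eq:Ramp}
\text{length}\le\frac{C\eta}{\min(p,\Pb)}\:,\qquad\int w'^2\dd k=\frac{4p^2}{3\eta}\:.
\end{equation}

Consider first a half-infinite block $k<0$ which relaxes freely, $\dot h=-w'$, from the pressure $\Pb$, while its boundary is kept at a small pressure $\epsilon$. Its specific volume obeys $\dot v=-w''$. This is a non-degenerate diffusion equation, whose solution is monotonic and self-similar~\cite{AP}. After a time $\tau$ the boundary has advanced by $\int(v-1/\bar\rho)\dd k=c\sqrt\tau$.

Two integrations by parts give $\int|k|(v-1/\bar\rho)\dd k=(\Pb-\epsilon)\tau$. Since $0\le v-1/\bar\rho\le v(\epsilon)$, this first moment is at least $c^2\tau/[2v(\epsilon)]$, and therefore
\begin{equation}
\label{eq:c}
c^2\le2\Pb\,v(\epsilon)\le C/\epsilon\:.
\end{equation}
The free energy per unit mass has the derivative $\Pb-w\le\Pb$ with respect to $v$. The free energy of the block is thus at most $\Pb c\sqrt\tau$.

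The history is made of four parts.
\begin{enumerate}
\item On the left, we place this block, started at the time $-\epsilon^2$. Its boundary is at $-\delta+\Delta(\tau)$, with $\Delta(\tau)=c(\sqrt{\tau+\epsilon^2}-\epsilon)$. By~\eqref{eq:Balance}, it contributes to~\eqref{eq:Sym} the amount $F_L(0)+\frac12(\Pb-\epsilon)\Delta(1)$, where $F_L(0)\le\Pb c\epsilon\le C\sqrt\epsilon$.
\item A ramp of height $\epsilon$ and mass $\epsilon^{3/2}$ is rigidly attached to this boundary. We take for $\delta$ twice its length, so $\delta\le C\sqrt\epsilon$. By (\ref{eq:Ramp},\ref{eq:c}), it adds at most $C\sqrt\epsilon+C\epsilon^{3/2}c^2\ln(1/\epsilon)\le C\sqrt\epsilon\ln(1/\epsilon)$ to $\A$.
\item On the right, we place the image of these two parts under $(x,\tau)\to(\xi-x,1-\tau)$, which has the same cost.
\item The tracer sits at the centre of a smooth packet of width less than $\delta$ and of mass $\kappa$, translated along $(1-\tau)\Delta(\tau)+\tau[\xi-\Delta(1-\tau)]$. For $\xi\ge2c$, it goes from $0$ to $\xi$ without touching the ramps. Its contribution to $\A$ vanishes as $\kappa\to0$.
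\end{enumerate}
At both $\tau=0$ and $\tau=1$, the interval between the blocks has the length $\xi+2\delta-\Delta(1)$. It has $\rho\le\bar\rho$, and hence $\omega\le\Pb$. In the sum of all the contributions, the terms $\Pb\Delta(1)$ cancel, leaving
\begin{equation}
\phi(\xi)\le\Pb\xi+C\sqrt\epsilon\ln(1/\epsilon)\:.
\end{equation}
By~\eqref{eq:c}, the condition $\xi\ge2c$ allows $\epsilon=C/\xi^2$. This gives the upper bound in~\eqref{eq:Asymptote}.

\subsection{Non-convexity}

The history $h=k/\bar\rho+\xi\tau\e^{-k^2}$ shows that $\phi=O(\xi^2)$ near the origin. The function $\Pb\xi-\phi(\xi)$ is thus positive at small $\xi>0$, and tends to zero at infinity by~\eqref{eq:Asymptote}. A concave function with a finite limit at $+\infty$ is non-decreasing, so this function is not concave. \textit{The large deviation function $\phi$ is therefore non-convex, for every equation of state considered here.}

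This has a practical consequence for the scaled cumulant generating function $\psi(\lambda)=\sup_\xi[\lambda\xi-\phi(\xi)]$. It is infinite for $|\lambda|>\Pb$, in agreement with~\eqref{eq:CGF}, while $\psi(\Pb)$ is finite and strictly positive. Since $\Pb\xi-\phi\to0$, the supremum can be restricted to a fixed bounded set of $\xi$ for all $|\lambda|\le\Pb$. Larger displacements are selected by no value of $\lambda$. For them, the Legendre transform of $\psi$ is $\Pb\xi-\psi(\Pb)$, which misses the asymptote of $\phi$ by a finite amount.

As a check, the exact result for hard rods~\cite{KMS,Saha} reads $\phi=\Pb\,[\sqrt{J(-\xi)}-\sqrt{J(\xi)}]^2$, with $J(\xi)=\frac12\int_\xi^\infty\erfc(u/2)\dd u$. Since $J(-\xi)=\xi+J(\xi)$, it does satisfy $\phi-\Pb\xi\to0$. In this case the approach is much faster than our general bound.

\section{Tails of the integrated current}
\label{sec:Current}

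We finally consider the net number $Q_t$ of particles which cross the origin, for which $\Prob(Q_t\simeq q\sqrt t)\asymp\e^{-\sqrt t\,I(q)}$. Cubic tails are known for the exclusion process and related lattice gases~\cite{DG,MS}, and for hard rods~\cite{Jangid}. Unlike for the tracer, the tail depends on the equation of state at high density. We show that, as $q\to\infty$,
\begin{equation}
\label{eq:CurrentTails}
I(q)\simeq\frac{\ell^2q^3}4\quad\text{if }\rho_{\max}=\frac1\ell<\infty\:,\qquad\qquad
C^{-1}\le\frac{I(q)}{q^{\frac{2+3s}{2+s}}}\le C\quad\text{if }D(\rho)\sim\rho^s\text{ at large }\rho\:,
\end{equation}
where $s>0$ and $D\sim\rho^s$ is meant up to constant factors. The labels $-q<k<0$ are those which start on the left of the origin and end on its right.

For the lower bounds, a maximal density forces each of these labels to move by at least $\ell q$, so that $\A\ge\ell^2q^3/4$. In the second case, let $d=-h(-q/2,0)$. The labels between $-q$ and $-q/2$ move by at least $d$, so $\Sa\ge\A\ge qd^2/8$. Jensen's inequality also gives $\Sa\ge F(0)\ge d\,\omega(q/2d)$, with $\omega(\rho)\ge\rho^{1+s}/C$ at high density. We use the first bound if $d\ge q^{s/(2+s)}$ and the second one otherwise. Both give the exponent in~\eqref{eq:CurrentTails}.

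For the upper bounds, we take two immobile blocks at density $\bar\rho$, ended by ramps of unit mass and separated by a void. Inside it we place a plateau of mass $q$ and density $\rho_1\ge\bar\rho$, flanked by two ramps of mass $\epsilon q$, with $\epsilon\le1$. We translate this packet at constant speed by $q/\rho_1$, so that the plateau crosses the origin. By~\eqref{eq:Ramp}, a void of length $Cq$ is sufficient. For $\rho\le\rho_1$, convexity gives $\omega(\rho)\le\Pb+\rho\,\mu_1$, with $\mu_1=\int_{\bar\rho}^{\rho_1}P'(r)\dd r/r$. Hence
\begin{equation}
I(q)\le(1+2\epsilon)\frac{q^3}{4\rho_1^2}+Cq(1+\mu_1)+\frac{C\,P(\rho_1)^2}{\epsilon q}\:.
\end{equation}
In the first case, we let $q\to\infty$, and then $\epsilon\to0$ and $\rho_1\to1/\ell$. In the second case, we take $\epsilon=1$ and $\rho_1=q^{2/(2+s)}$, for which the three terms are of the same order. This proves~\eqref{eq:CurrentTails}.

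With a hard core, the leading tail thus depends neither on the rest of the potential nor on $\bar\rho$. For the Calogero gas, $D(\rho)\simeq\pi^2g\rho^2$ at high density~\cite{GVB}, and the exponent is $2$ instead of $3$.

\section{Conclusion}

We have obtained the tails of the distribution of a tracer in a single file of interacting Brownian particles, and the probability of its large trajectories, by a microscopic argument which requires neither integrability nor a small parameter. The cost of a trajectory is the work needed to open a void of the size of its range, plus the action of a free particle. Within the MFT, we have shown that this fixes the asymptote of the large deviation function including its constant term, and that this function is non-convex.

We have not found $\phi(\xi)$ in closed form at intermediate $\xi$, and Eqs.~(\ref{eq:Asymptote},\ref{eq:CurrentTails}) have been derived from the MFT only. The microscopic proof does not cover the Riesz potentials with $1<s<2$, for which the force across a void decays more slowly than in (E1). Chains such as the Rouse or tethered models, in which no void can open at a cost proportional to its length, call for a different treatment.

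\appendix

\section{Proof of the equilibrium estimates}
\label{app:Static}

We first compare the gaps with independent variables. In case (H), each gap is at least $\ell$. In case (R), the density of $r_j$, conditionally on all the other gaps, is $\e^{-\Pb r_j}$ times a non-decreasing function, because $U$ is non-increasing in $r_j$ and $P_j\le\Pb$. This conditional law thus dominates the exponential law of rate $\Pb$, and this remains true after averaging over some of the other gaps. Drawing the gaps one after the other, we can therefore couple them to smaller independent exponential variables.

Now fix $r_k=r\ge r_\star$, and possibly two other gaps, which we bound from below by zero. The distance between two particles on opposite sides of the gap $k$ is at least $r+S_i+S'_j$. Here $S$ and $S'$ are two independent sequences, given by a lattice of spacing $\ell$ in case (H) and by a Poisson process in case (R), each with at most three additional points. In both cases, the number of points in any unit interval has a bounded second moment.

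Grouping the points by unit intervals and using Minkowski's inequality, we get for $u\ge1$
\begin{equation}
\Big\langle\Big[\sum_j(u+S'_j)^{-3}\Big]^2\Big\rangle^{1/2}\le C\sum_{n\ge0}(u+n)^{-3}\le\frac C{u^2}\:.
\end{equation}
We set $u=r+S_i$ and sum over $i$. This bounds $\moy{\sum_if_i}$ by $C\sum_n(r+n)^{-2}$ and $\moy{\sum_if_i^2}$ by $C\sum_n(r+n)^{-4}$, which is (E1).

An integration by parts over $r_k$ gives, with $(u)_+=\max(u,0)$,
\begin{equation}
P_k\moy{(r_k-r_\star)_+}=\Prob(r_k>r_\star)-\moy{(r_k-r_\star)_+\frac{\partial U}{\partial r_k}}\:.
\end{equation}
By~\eqref{eq:Decay} and (E1), the right-hand side is at most $C$. Since $P_k\le\Pb$, this proves (E2).

For (E3), we interpolate with the pressures $P_k^\theta=\Pb-\theta(\Pb-P_k)$. Then
\begin{equation}
\ln\frac{Z[P_k]}Z=\int_0^1\dd\theta\sum_k(\Pb-P_k)\moy{r_k}_\theta\le C\sum_k\int_0^1\frac{\Pb-P_k}{P_k^\theta}\dd\theta=C\sum_k\ln\frac{\Pb}{P_k}\:.
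\end{equation}

Finally, (E4) is immediate in case (R), where $U$ cannot increase. In case (H), at most $n$ pairs with labels differing by $n$ are separated by the gap, and their distance is at least $n\ell$. A bounded number of these pairs are closer than $r_\star$. Each of them ends at a distance at least $r_\star$, so its energy increases by at most $\sup_{r\ge r_\star}V_0-\inf V_0$. By~\eqref{eq:Decay}, the other pairs contribute at most
\begin{equation}
C\int_0^a\dd u\sum_{n\ge1}\frac n{[\max(n\ell,r_\star)+u]^3}\le C\ln(1+a)\:.
\end{equation}

\end{document}
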